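\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Fairness and Efficiency in Typical Division Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study whether indivisible goods can typically be divided both fairly and efficiently. Mahabadi, Ramakrishnan and Tarnawski recently showed that envy-freeness up to any good (EFX) can be incompatible with Pareto optimality for positive additive valuations, and they asked whether the two are almost always compatible in an average-case model that accounts for valuable goods. We give an affirmative answer. Each good has an integer quality, which each agent multiplies by an independent taste factor. If the qualities are arbitrary but bounded, then a Pareto optimal EFX allocation of $m$ goods exists with probability $1-O(1/m)$, whatever the number of agents. The same holds for arbitrarily heavy-tailed random qualities when the number of goods per agent is bounded. For goods of equal quality we prove more: with high probability, some Pareto optimal allocation gives every agent her exact groupwise maximin share, and hence also her pairwise maximin share.
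\end{abstract}

\section{Introduction}

A basic question in fair division is whether indivisible goods can be shared out fairly without waste. Envy cannot always be avoided, so several relaxations of envy-freeness are in use. They include the maximin share guarantee \citep{budish}, envy-freeness up to any good (EFX) and the pairwise maximin share guarantee \citep{caragiannis}, and the groupwise maximin share guarantee \citep{barman}, which implies the other three. A series of counterexamples marks the limits of these notions for additive valuations. Maximin shares cannot always be guaranteed \citep{pw}, and neither can pairwise maximin shares \citep{aziz,golz}. Most recently, \citet{mrt} answered a question of \citet{pr} by exhibiting an instance with positive values in which no EFX allocation is Pareto optimal.

In this paper, we show that such instances are exceptional. The example of \citeauthor{mrt} turns on goods so valuable that EFX forces each of them to be given away alone. Accordingly, they ask whether one can make a case that EFX and Pareto optimality are almost always compatible, ``with a natural average-case model that accounts for valuable goods''. The standard average-case model, in which all values are independent and identically distributed, has no such goods. Even in that model, the known results give EFX without Pareto optimality \citep{ms21}, or give both when there are at least of order $n\log n$ goods for $n$ agents \citep{dickerson}.

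Our contribution is set out in points (i)--(iii) below.

\begin{enumerate}[label=(\roman*)]
\item We consider goods of unequal \emph{quality}. An agent's value for a good is its quality, on which everyone agrees, multiplied by a random taste factor. The qualities are positive integers and may be chosen by an adversary. There can be large, medium and small goods in any proportions, including a single good of a given quality. The taste factors can be confined to any fixed interval $[1-\sigma,1]$, however short.

\item We answer the question of \citeauthor{mrt} in this model (Theorem~\ref{thm:efx} and Corollary~\ref{cor:heavy}):
\begin{quote}
\emph{If the qualities are bounded, then all but a vanishing proportion of instances have a Pareto optimal EFX allocation, for any number of agents. With boundedly many goods per agent, the qualities may instead be drawn from any distribution, however heavy its tail.}
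\end{quote}

\item When all qualities are equal we recover the standard model, and there we obtain the strongest of the four relaxations (Theorem~\ref{thm:gmms}):
\begin{quote}
\emph{All but a vanishing proportion of instances have a Pareto optimal allocation that gives every agent her groupwise maximin share.}
\end{quote}
\citet{barman} observed in simulations that random instances have groupwise maximin share allocations. To our knowledge, this had not been proved for general numbers of goods, even for pairwise shares and without Pareto optimality.
\end{enumerate}

\paragraph{Roadmap.} Sections~\ref{sec:instances} and~\ref{sec:notions} contain the definitions. We state our results in Section~\ref{sec:main} and apply them to very valuable goods in Section~\ref{sec:valuable}. Section~\ref{sec:discussion} discusses their limits. The two theorems are proved in Appendices~\ref{app:prelim}--\ref{app:assemble}.

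\section{Instances}\label{sec:instances}

There is a set $N$ of $n\geq 2$ \emph{agents} and a set $M$ of $m$ \emph{goods}. Agent $i$ has a value $v_i(g)$ for each good $g$, and values a \emph{bundle} $B\subseteq M$ at $v_i(B)=\sum_{g\in B}v_i(g)$. We extend other functions on $M$ to bundles in the same way. An \emph{allocation} $A=(A_i)_{i\in N}$ is a partition of $M$ into possibly empty bundles.

\begin{definition}
An atomless distribution $\cD$ on $[0,1]$ is \emph{regular} if there are $a,b>0$ such that $X\sim\cD$ satisfies
\[
a\eps\leq \Prb(X\geq 1-\eps)\leq b\eps\qquad\text{for all }\eps\in(0,1].
\]
\end{definition}

Note that $a\leq 1\leq b$. Every distribution whose density on $[0,1]$ is bounded above and away from zero is regular. So is the uniform distribution on $[1-\sigma,1]$, for any $\sigma\in(0,1]$.

Given positive integer \emph{qualities} $w=(w_g)_{g\in M}$, the \emph{random instance} has values
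\[
v_i(g)=w_gX_{ig},
\]
where the $X_{ig}$ are independent with distribution $\cD$. Almost surely all values are positive and no agent is indifferent between two distinct bundles. We assume this throughout.

The \emph{level} of the instance is the quality that can be guaranteed to everyone at once:
\[
L=\max_{A}\,\min_{i\in N}\,w(A_i),
\]
where the maximum is over allocations. It depends only on $n$ and $w$.

\section{Notions of fairness and efficiency}\label{sec:notions}

We say that $B$ \emph{improves on} $A$ if $v_i(B_i)\geq v_i(A_i)$ for every agent $i$. We use the same term for assignments of bundles to a subset of the agents. As there are no indifferences, the usual definition of efficiency takes the following form.

\begin{definition}
An allocation is \emph{Pareto optimal} if no other allocation improves on it.
\end{definition}

Every allocation is improved on by a Pareto optimal one. An allocation is \emph{envy-free} if $v_i(A_i)\geq v_i(A_j)$ for all $i$ and $j$.

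\begin{definition}
An allocation is \emph{EFX} if $v_i(A_i)\geq v_i(A_j\setminus\{g\})$ for all agents $i,j$ and all $g\in A_j$.
\end{definition}

\begin{definition}
An allocation is \emph{groupwise maximin share fair} (GMMS) if there is no group $J\subseteq N$ and agent $i\in J$ such that $\bigcup_{j\in J}A_j$ can be partitioned into $|J|$ bundles, each worth more to $i$ than $A_i$.
\end{definition}

Restricting to $J=N$ gives maximin share fairness (MMS), and restricting to $|J|=2$ gives pairwise maximin share fairness (PMMS). For positive values,
\[
\text{envy-free}\implies\text{GMMS}\implies\text{PMMS}\implies\text{EFX}
\]
\citep{caragiannis,barman}. The first implication follows by averaging. For the last, consider the bundles $A_i\cup\{g\}$ and $A_j\setminus\{g\}$.

\section{Main results}\label{sec:main}

Our first result concerns goods of unequal quality.

\begin{theorem}\label{thm:efx}
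For every regular $\cD$ and every positive integer $W$ there exists $c>0$ with the following property. For all $n\geq2$, all $m\geq1$ and all qualities $w$ such that
\[
\max_g w_g\leq W\qquad\text{or}\qquad L\leq W,
\]
the random instance has a Pareto optimal EFX allocation with probability at least $1-c/m$.
\end{theorem}

The first alternative places no restriction on the relative sizes of $n$ and $m$. The second places no restriction on how valuable the best goods are.

For goods of equal quality, EFX can be strengthened to GMMS.

\begin{theorem}\label{thm:gmms}
For every regular $\cD$ there exists $c>0$ such that, for all $n\geq2$ and $m\geq1$, the random instance with $w\equiv1$ has a Pareto optimal GMMS allocation with probability at least $1-cm^{-1/4}$.
\end{theorem}

Thus a single allocation is typically MMS, PMMS, EFX and Pareto optimal. Neither theorem holds for envy-freeness, which is unlikely to be attainable for some values of $m$ of order $n\log n/\log\log n$, even when $w\equiv1$ \citep{ms20}.

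\subsection{Relationship to Manurangsi and Suksompong (2021)}

The closest earlier result is due to \citet{ms21}. In our notation, they take $w\equiv1$ and a density bounded above and away from zero, and they prove that an EFX allocation exists with probability tending to one as $n\to\infty$, for every $m$. Theorem~\ref{thm:efx} adds both Pareto optimality and unequal qualities. Theorem~\ref{thm:gmms} adds both Pareto optimality and a stronger notion of fairness.

MMS allocations are also known to exist with high probability \citep{kpw,amns}. For MMS, efficiency comes free of charge, since any improvement on an MMS allocation is again MMS. This is false for EFX, PMMS and GMMS, because improving one agent's bundle can give another agent a complaint.

When $m$ is at least a large multiple of $n\log n$, envy-free Pareto optimal allocations are likely to exist \citep{dickerson}, even if the agents have different distributions \citep{bg}. Envy-freeness has also been studied for smoothed values \citep{bfgp} and for non-identical random goods \citep{kale}. Our work lies in the range of fewer goods per agent, where envy can be unavoidable.

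\subsection{Proof approach and intuition for the main results}

We use two known ideas. The first is that a leximin partition is EFX for agents with identical positive valuations \citep{pr}. We apply it to the qualities, and obtain \emph{light} bundles, of quality exactly $L$, and \emph{heavy} bundles, of greater quality. The second is to allocate goods through matchings in the random graph of high values \citep{kpw,suksompong,ms20}. This lets every agent come within one unit of the quality of her bundle. Since qualities are integers, no improvement can then move any quality between agents. The only remaining threat to EFX is that a light agent prefers a heavy bundle with one good removed.

\paragraph{Intuition for Theorem~\ref{thm:efx}.} We remove this threat by letting the light agents choose first, as a group. The heavy agents must then be satisfied with the leftovers. If there are many heavy agents, a matching achieves this. If there is only one, she may well dislike what is left, and trying someone else in her place changes the leftovers. The key observation is that the light agents' choice depends only on taste factors very close to $1$, whereas a heavy agent needs only moderately high ones. Once the former are revealed, the leftovers for every choice of heavy agents are determined, and disjoint choices succeed independently. When bundles are large and heavy agents are few, the chance of success is too small, so we reverse the order and let the heavy agents choose first. Large bundles chosen in this way are unlikely to tempt anyone.

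\paragraph{Intuition for Theorem~\ref{thm:gmms}.} GMMS involves exponentially many groups and partitions, but we reduce it to a local condition on the graph of very high values. The condition can fail only on a $4$-cycle or next to a heavy bundle. There are few $4$-cycles and they lie far apart, so we can treat each one by hand. We do the same for the heavy agents if they are few. The expansion of the graph then allows us to serve everyone else.

\section{Implications for valuable goods}\label{sec:valuable}

The second alternative in Theorem~\ref{thm:efx} covers random qualities with no moment assumption at all.

\begin{corollary}\label{cor:heavy}
Fix a regular $\cD$, a number $K\geq1$ and any distribution on the positive integers. Draw the qualities from this distribution, independently of each other and of the taste factors. If $m\leq Kn$, then a Pareto optimal EFX allocation exists with probability $1-O(1/m)$.
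\end{corollary}

\begin{proof}
By dominated convergence, $\E\min(w_g,W)/W\to0$ as $W\to\infty$. Fix $W$ with $K\,\E\min(w_g,W)\leq W/2$. If $L\geq W$, then $\sum_g\min(w_g,W)\geq nW$. This sum has mean at most $nW/2$, so Hoeffding's inequality gives $\Prb(L\geq W)=e^{-\Omega(n)}$. Now condition on the qualities and apply Theorem~\ref{thm:efx}.
\end{proof}

If the distribution is unbounded, then typically a positive proportion of the goods have quality above $L$. In the allocations that we construct, each of these goods is given away alone. So the feature that drives the example of \citet{mrt} is present many times over, and yet it does not prevent efficiency.

\section{Discussion}\label{sec:discussion}

The question of \citet{mrt} leaves the choice of model open, and two features of ours matter.

First, qualities are integers. By rescaling, this covers any fixed finite list of rational qualities. It does not cover arbitrary real qualities, for which an improvement could shift tiny amounts of quality among many agents. Nor do we treat the case in which the largest quality and the level both grow.

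Second, our results are asymptotic and use the independence of the taste factors. They do not bear on whether every additive instance has an EFX allocation. We also do not know whether Theorem~\ref{thm:gmms} extends to unequal qualities.

\appendix

\section{Proof of Theorems~\ref{thm:efx} and~\ref{thm:gmms}: preliminaries}\label{app:prelim}

Implicit constants depend only on $\cD$ and $W$, where $W=1$ for Theorem~\ref{thm:gmms}. By increasing $c$, we may assume that $m$ is large. We first deal with very few and very many goods. The argument for part~(b) is that of \citet{dickerson}.

\begin{lemma}\label{lem:extremes}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $m\leq n$, then there is a Pareto optimal GMMS allocation.
\item If $m\geq n\log^2m$ and $\max_gw_g\leq W$, then with probability $1-O(1/m)$ there is a Pareto optimal envy-free allocation.
\end{enumerate}
\end{lemma}

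\begin{proof}
(a) Let $m$ agents in turn take their favourite remaining good. Any improvement gives each of them a good, hence exactly one, and by induction the same one. A group $J$ holds at most $|J|$ goods. So any partition of these goods into $|J|$ bundles has an empty bundle, or else has $A_i$ as a bundle for each $i\in J$. This gives GMMS.

(b) Give each good to the agent who values it most. This maximises total value, so it is Pareto optimal. Fix $i\neq j$, and write $v_i(A_i)-v_i(A_j)=\sum_gY_g$, where $Y_g=v_i(g)(\mathbf 1_{g\in A_i}-\mathbf 1_{g\in A_j})$. By symmetry,
\[
\E Y_g=w_g\,\E\big[(X_{ig}-X_{jg})\mathbf 1_{g\in A_i}\big]
=w_g\,\frac{\E\max_kX_{kg}-\E X_{ig}}{n-1}=\Omega(1/n).
\]
The $Y_g$ are independent, with $|Y_g|\leq W$ and $\E Y_g^2\leq2W^2/n$. By Bernstein's inequality, $i$ envies $j$ with probability $e^{-\Omega(m/n)}$. A union bound over fewer than $m^2$ pairs completes the proof.
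\end{proof}

If $m\geq n\log^2m$, then $L\geq\lfloor m/n\rfloor>W$, so the hypothesis of Theorem~\ref{thm:efx} gives $\max_gw_g\leq W$ and part~(b) applies. For both theorems we may therefore assume that $n$ is large and
\begin{equation}\label{eq:range}
n<m\leq 2n\log^2n.
\end{equation}
In particular, $L\geq1$.

Define the \emph{weight} of a good to be $u_g=\min(w_g,2L+1)$. The largest minimum weight in a partition of $M$ into $n$ bundles is still $L$.

\begin{definition}[Balanced]
A partition of $M$ into $n$ bundles is \emph{balanced} if its vector of bundle weights, sorted increasingly, is lexicographically as large as possible. Its bundles of weight $L$ are \emph{light} and the others are \emph{heavy}. In a balanced allocation we apply these terms to the owners as well.
\end{definition}

All balanced partitions have the same number of heavy bundles, which we denote by $h$. Every bundle $B$ of a balanced partition satisfies
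\begin{equation}\label{eq:leximin}
u(B\setminus\{g\})\leq L\qquad\text{for all }g\in B,
\end{equation}
since otherwise moving $g$ to a light bundle would improve the sorted vector. So if $B$ has at least two goods, each has weight at most $L$ and $u(B)\leq2L$. In all cases $u(B)\leq2L+1$.

\begin{definition}[Content]
The \emph{loss} of agent $i$ on a bundle $B$ is $d_i(B)=u(B)-v_i(B)$. She is \emph{content} with $B$ if $d_i(B)<1$. She \emph{$\eta$-likes} $B$ if $X_{ig}\geq1-\eta$ for all $g\in B$.
\end{definition}

If $i$ $\eta$-likes $B$, then $d_i(B)\leq\eta\,u(B)$. Conversely, suppose that $u(B)\leq2L$. Then weights and qualities agree on $B$, so $d_i(B)=\sum_{g\in B}w_g(1-X_{ig})\geq0$, and $d_i(B)\leq\eta$ implies that $i$ $\eta$-likes $B$.

\begin{lemma}\label{lem:lock}
Let $A$ be a balanced allocation in which every agent is content, and let $B$ improve on $A$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
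\item We have $u(B_i)=u(A_i)$ and $d_i(B_i)\leq d_i(A_i)$ for all $i$. In particular, $B$ is balanced.
\item If $v_i(B_k\setminus\{g\})>v_i(B_i)$ for some $g\in B_k$, then $i$ is light, $k$ is heavy and $u(B_k\setminus\{g\})=L$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u(B_i)\leq2L$, then $u(B_i)\geq v_i(B_i)\geq v_i(A_i)>u(A_i)-1$, so $u(B_i)\geq u(A_i)$ by integrality. Otherwise $u(B_i)\geq2L+1\geq u(A_i)$. The two allocations have the same total weight, so equality holds for every $i$, and (a) follows. In (b), by~\eqref{eq:leximin},
\[
L-1\leq u(B_i)-1<v_i(B_i)<v_i(B_k\setminus\{g\})\leq u(B_k\setminus\{g\})\leq L,
\]
and the conclusion again follows by integrality.
\end{proof}

We also record a standard estimate, which goes back to \citet{er}.

\begin{lemma}\label{lem:matching}
Suppose that a bipartite graph has $k\geq1$ vertices on each side, and that its edges appear independently, each with probability at least $p$. Then it has no perfect matching with probability at most $4k^2e^{-pk/2}$.
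\end{lemma}

\begin{proof}
By Hall's theorem, if there is no perfect matching then, for some $1\leq s\leq(k+1)/2$, some $s$ vertices on one side have no edge to some $k-s+1$ vertices on the other. This has probability at most $2\sum_{s\geq1}x^s$, where $x=k^2e^{-pk/2}$. The sum is at most $2x$ if $x\leq1/2$, and otherwise there is nothing to prove.
\end{proof}

\section{Proof of Theorem~\ref{thm:efx}: letting the light agents choose}\label{app:light}

Let $\delta\in(0,1)$ and let $S$ be a set of $n-h$ agents.

\begin{definition}[Plan]
A \emph{$\delta$-plan} for $S$ assigns the light bundles of some balanced partition to the agents of $S$, one each, with every loss at most $\delta$. It is \emph{optimal} if it maximises total value among $\delta$-plans for $S$.
\end{definition}

\begin{lemma}\label{lem:plan}
If an optimal $\delta$-plan extends to a balanced allocation in which every agent is content, then there is a Pareto optimal EFX allocation.
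\end{lemma}

\begin{proof}
Let $B$ be a Pareto optimal allocation that improves on the extension. By Lemma~\ref{lem:lock}(a), $(B_i)_{i\in S}$ is again an optimal $\delta$-plan. If $B$ is not EFX, then by Lemma~\ref{lem:lock}(b) some $i\in S$ prefers a set $T=B_k\setminus\{g\}$ of weight $L$ to $B_i$, where $k\notin S$. Replace $B_i$ by $T$ and $B_k$ by $B_i\cup\{g\}$. No weight changes, so we obtain a $\delta$-plan for $S$ of larger total value, a contradiction.
\end{proof}

To extend a plan, we reveal the taste factors in two rounds, in the manner of sprinkling. Let $\cF_\delta$ be the $\sigma$-algebra generated by the variables $X_{ig}\mathbf 1_{X_{ig}\geq1-\delta}$.

\begin{lemma}\label{lem:expose}
For every $S$, the $\delta$-plans for $S$ and their total values are determined by $\cF_\delta$. Conditional on $\cF_\delta$, the $X_{ig}$ are independent, and for $\delta<\eps\leq1$,
\[
\Prb(X_{ig}\geq1-\eps\mid\cF_\delta)\geq a\eps-b\delta.
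\]
\end{lemma}

\begin{proof}
An agent with loss at most $\delta$ on a light bundle $\delta$-likes it, so all her values in that bundle are revealed. This gives the first statement. The conditioning acts on each $X_{ig}$ separately, so it preserves independence. Finally, the conditional probability is either $1$ or at least $\Prb(1-\eps\leq X_{ig}<1-\delta)$.
\end{proof}

The rest of the proof splits into two cases according to the level. Set
\[
\Lambda=W!,\qquad C=(W+1)\Lambda+W,\qquad L_0=W(41C+1).
\]

\section{Proof of Theorem~\ref{thm:efx}: small bundles}\label{app:small}

\begin{lemma}\label{lem:small}
If $L\leq L_0$, then a Pareto optimal EFX allocation exists with probability $1-e^{-\Omega(\sqrt n)}$.
\end{lemma}

\begin{proof}
Every bundle of a balanced partition has weight, and hence size, at most $C_0=2L_0+1$. Define the constants
\[
\eps=\frac1{2C_0},\qquad\delta=\frac{a\eps}{2b},\qquad p=\Big(\frac{a\eps}{2}\Big)^{C_0}.
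\]
An agent $(\delta/C_0)$-likes a given bundle of this kind with probability bounded away from zero, and her loss on it is then at most $\delta$. By Lemma~\ref{lem:expose}, conditional on $\cF_\delta$ she $\eps$-likes it with probability at least $p$, and she is then content with it. In both cases the events are independent across agents and across disjoint bundles.

Suppose first that $h\geq\sqrt n$. Apply Lemma~\ref{lem:matching} to all the agents and a fixed balanced partition. With probability $1-e^{-\Omega(n)}$, this shows that some set $S$ has a $\delta$-plan. Using $\cF_\delta$ alone, choose such an $S$, an optimal $\delta$-plan for it, and a balanced partition containing that plan. Now condition on $\cF_\delta$ and apply Lemma~\ref{lem:matching} again. With probability at least $1-4h^2e^{-ph/2}$, the $h$ agents outside $S$ can be matched to heavy bundles that they $\eps$-like. Lemma~\ref{lem:plan} then applies.

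Suppose next that $h<\sqrt n$. Fix disjoint sets $H_1,\dots,H_{\lfloor\sqrt n\rfloor}$ of $h$ agents each. Apply Lemma~\ref{lem:matching} to each $N\setminus H_j$ and the light bundles of a fixed balanced partition. With probability $1-e^{-\Omega(n)}$, every $N\setminus H_j$ has a $\delta$-plan. If $h=0$, we are done by Lemma~\ref{lem:plan}.

Otherwise, using $\cF_\delta$ alone, choose for each $j$ an optimal $\delta$-plan for $N\setminus H_j$ and a balanced partition containing it. Let $E_j$ be the event that the agents of $H_j$ can be matched to heavy bundles of the $j$th partition that they $\eps$-like. Conditional on $\cF_\delta$, all these partitions are fixed and $E_j$ depends only on the values of the agents in $H_j$. So the $E_j$ are conditionally independent. Each has conditional probability at least
\[
\inf_{k\geq1}\,\max\big\{p^k,\;1-4k^2e^{-pk/2}\big\},
\]
which is a positive constant. Hence some $E_j$ occurs with probability $1-e^{-\Omega(\sqrt n)}$, and Lemma~\ref{lem:plan} applies.
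\end{proof}

\section{Proof of Theorem~\ref{thm:efx}: large bundles}\label{app:large}

Now let $L>L_0$. Then $L>W$, so all qualities are at most $W$ and $u=w$. By~\eqref{eq:leximin}, the bundles of a balanced partition have weights in $[L,L+W]$, and by~\eqref{eq:range}, $L=O(\log^2n)$.

A \emph{block} is a set of goods of weight exactly $\Lambda$. Every set of weight at least $W\Lambda$ contains a block: the goods of some one quality contribute at least $\Lambda$, and that quality divides $\Lambda$. So each bundle of a balanced partition can be cut into $t=\lfloor L/\Lambda\rfloor-W$ blocks, numbered $1,\dots,t$, and a remainder that we call its \emph{head}. Heads and blocks have weight, and hence size, at most $C$. Permuting the $s$th blocks among the bundles leaves the partition balanced. Set
\[
\eta=n^{-1/(10C)},\qquad \delta=\eta(L+W)=n^{-1/(10C)+o(1)},\qquad p=(a\eta)^C=\Omega(n^{-1/10}).
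\]

\begin{lemma}\label{lem:reassemble}
Fix $k$ agents, $k$ bundles of a balanced partition, and $\theta>0$. Suppose that, for these agents and the goods in these bundles, the events $\{X_{ig}\geq1-\theta\}$ are independent with probabilities at least $a\eta$. With probability at least $1-4(t+1)k^2e^{-pk/2}$, these goods can be divided among these agents so that the multiset of bundle weights is unchanged and each agent $\theta$-likes her bundle.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:matching} to the agents and the heads, and then, for each $s\leq t$, to the agents and the $s$th blocks.
\end{proof}

\begin{lemma}\label{lem:largemany}
If $L>L_0$ and $h\geq\sqrt n$, then a Pareto optimal EFX allocation exists with probability $1-O(n^{-2})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reassemble} with $k=n$ and $\theta=\eta$, with probability $1-O(n^{-2})$ some set $S$ has a $\delta$-plan. Using $\cF_\delta$ alone, choose such an $S$, an optimal $\delta$-plan for it, and a balanced partition containing that plan. Let $\eps=1/(2(L+W))$, so that $a\eps-b\delta\geq a\eta$ for large $n$. By Lemma~\ref{lem:expose}, conditional on $\cF_\delta$ we may apply Lemma~\ref{lem:reassemble} to $N\setminus S$ and the heavy bundles, with $\theta=\eps$. Since $ph=\Omega(n^{2/5})$, with probability $1-O(n^{-2})$ the plan extends as required by Lemma~\ref{lem:plan}.
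\end{proof}

\begin{lemma}\label{lem:largefew}
If $L>L_0$ and $h<\sqrt n$, then a Pareto optimal EFX allocation exists with probability $1-O(n^{-2})$.
\end{lemma}

\begin{proof}
Here the heavy agents choose first. A \emph{heavy plan} for a set $H$ of $h$ agents assigns to them the heavy bundles of some balanced partition so that each is content. For each $H$ that has a heavy plan, choose one of maximum total value, call it $A^H$, and choose a balanced partition containing it. We make these choices using only the values of the agents in $H$.

\emph{Step 1: every $A^H$ extends.} For a fixed $H$, the values of the other agents are independent of these choices. Apply Lemma~\ref{lem:reassemble} to those agents and the light bundles, with $\theta=\eta$, and take a union bound over the at most $n^{\sqrt n}$ sets $H$. With probability $1-e^{-\Omega(n^{9/10})}$, every $A^H$ extends to a balanced allocation in which each light agent has loss at most $\delta$.

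\emph{Step 2: choosing $H$.} Fix a balanced partition, cut into heads and blocks. Assign to each heavy head a pool of $\lfloor\sqrt n\rfloor$ agents, the pools being disjoint. With probability $1-e^{-\Omega(n^{2/5})}$, every pool contains an agent who $\eta$-likes its head. Let $H$ consist of the first such agent in each pool.

By the Chernoff bound, with probability $1-e^{-\Omega(n^{9/10})}$ every agent $\eta$-likes at least $pn/2\geq h$ of the $n$ blocks numbered $s$, for every $s\leq t$. We can then greedily give each member of $H$ her head and one block of each number, all of which she $\eta$-likes. Her loss is at most $\delta<1$, so $H$ has a heavy plan.

\emph{Step 3: nobody else is tempted.} Condition on the values of each pool for its own head, which determine $H$, and then on all values of the agents in $H$, which determine $A^H$. The other taste factors remain independent with distribution $\cD$, and at most $C$ have been revealed for each agent outside $H$.

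Fix $i\notin H$ and $k\in H$. The bundle $A^H_k$ has at least $L/W>41C+1$ goods, so we can select $40C+1$ of them whose values to $i$ are unrevealed. If $i$ $\delta$-likes $A_k^H\setminus\{g\}$ for some $g$, then her taste factor is at least $1-\delta$ for $40C$ of the selected goods. This has probability at most $(40C+1)(b\delta)^{40C}=n^{-4+o(1)}$. So, with probability $1-O(n^{-2})$, it happens for no pair $(i,k)$.

Suppose that all three steps succeed, and let $B$ be a Pareto optimal allocation that improves on the extension of $A^H$. By Lemma~\ref{lem:lock}(a), $(B_k)_{k\in H}$ is a heavy plan. By maximality it gives each $k\in H$ the same value as $A^H$, and hence the same bundle. If $B$ is not EFX, then by Lemma~\ref{lem:lock} some $i\notin H$ has $v_i(T)>v_i(B_i)\geq L-\delta$ for a set $T=A^H_k\setminus\{g\}$ of weight $L$. But then $i$ $\delta$-likes $T$, contrary to Step~3.
\end{proof}

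\begin{proof}[Proof of Theorem~\ref{thm:efx}]
Lemma~\ref{lem:extremes} reduces the theorem to the range~\eqref{eq:range}. There $n^{-2}=O(1/m)$, and Lemmas~\ref{lem:small}, \ref{lem:largemany} and~\ref{lem:largefew} cover all cases.
\end{proof}

\section{Proof of Theorem~\ref{thm:gmms}: a local criterion}\label{app:local}

From now on $w\equiv1$. Write $m=qn+h$ with $0\leq h<n$. Then $L=q$, and a balanced allocation has $n-h$ light bundles of size $q$ and $h$ heavy bundles of size $q+1$. An agent \emph{covets} a good outside her bundle if she prefers it to some good in her bundle.

\begin{lemma}\label{lem:criterion}
Let $A$ be a balanced allocation in which every agent is content. Suppose that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item no agent covets two goods in one bundle of the same size as her own, and
\item no light agent covets a good in a heavy bundle.
\end{enumerate}
Then $A$ is GMMS.
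\end{lemma}

\begin{proof}
Suppose that the goods of a group $J$ are partitioned into $|J|$ parts, each worth more to $i\in J$ than $A_i$. Let $\ell=|A_i|$, and let $s$ be the number of members of $J$ who hold exactly $\ell$ goods. Each part is worth more than $\ell-1$ to $i$, so it has at least $\ell$ goods.

If $i$ is heavy, then counting goods shows that all members of $J$ are heavy and all parts have exactly $\ell$ goods. If $i$ is light, then there are $\ell|J|+(|J|-s)$ goods in total. In both cases at least $s$ parts have exactly $\ell$ goods. Each such part contains a good that $i$ covets, as otherwise it would be worth at most $v_i(A_i)$. However, by (a) and (b), she covets at most $s-1$ of the goods held by $J$.
\end{proof}

In the rest of this appendix we assume only that $n$ is large and
\begin{equation}\label{eq:range2}
1\leq q\leq\log^3n,\qquad qn\leq m<(q+1)n,
\end{equation}
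so that the results can also be applied to a sub-instance. Set
\[
\eps=\frac{\log^2n}{n},\qquad\delta=(q+1)\eps=n^{-1+o(1)}.
\]
Define bipartite graphs $\Gamma_0\subseteq\Gamma$ on $N\cup M$ by joining $i$ to $g$ in $\Gamma_0$ if $X_{ig}\geq1-\eps$, and in $\Gamma$ if $X_{ig}\geq1-\delta$. An agent whose bundle consists of at most $q+1$ of her $\Gamma_0$-neighbours has loss at most $\delta$. An agent with loss at most $\delta$ is adjacent in $\Gamma$ to every good that she holds or covets.

Fix a set of $r\leq n^{1/3}$ \emph{marked} agents, possibly empty. The \emph{complexity} of a connected subgraph is its number of marked agents plus its cycle rank (edges minus vertices plus one).

\begin{lemma}\label{lem:graph}
With probability at least $1-(r+1)^2n^{-1+o(1)}$, the following hold.
\begin{enumerate}[label=\textnormal{(G\arabic*)}]
\item Every connected subgraph of $\Gamma$ with at most $20$ vertices has complexity at most $1$.
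\item In $\Gamma_0$, for every $s\leq n/20$, any $s$ agents have at least $3qs$ neighbours and any $s$ goods have at least $3s$ neighbours.
\item In $\Gamma_0$, there is an edge between any $\lceil n/20\rceil$ agents and any $\lceil n/20\rceil$ goods.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $n^{1+o(1)}$ vertices, and each edge of $\Gamma$ has probability $n^{-1+o(1)}$. So the expected number of connected subgraphs with $j\leq20$ vertices, $\mu$ marked agents and cycle rank $\rho$ is at most
\[
r^\mu\, n^{(j-\mu)-(j-1+\rho)+o(1)}\leq n^{1+o(1)}\Big(\frac{r+1}{n}\Big)^{\mu+\rho}.
\]
Summing over the boundedly many triples with $\mu+\rho\geq2$ deals with (G1).

Each edge of $\Gamma_0$ has probability at least $a\eps$. By a union bound over a set and a superset of its neighbourhood, (G2) fails with probability at most
\[
\sum_{s\geq1}\big(nm^{3q}e^{-a\eps m/2}\big)^s+\sum_{s\geq1}\big(mn^3e^{-a\eps n/2}\big)^s=e^{-\Omega(\log^2n)},
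\]
where we used $\eps m\geq q\log^2n$. Finally, (G3) fails with probability at most $2^nm^ne^{-a\eps n^2/400}=e^{-\Omega(n\log^2n)}$.
\end{proof}

In the next three lemmas we assume (G1)--(G3). By (G2), each agent's $q+2$ favourite goods are $\Gamma_0$-neighbours of hers. We begin with the $4$-cycles.

\begin{lemma}\label{lem:pairs}
The two agents on a $4$-cycle of $\Gamma$ can be given disjoint bundles, each consisting of $q$ of its owner's $\Gamma_0$-neighbours, so that neither covets two goods held by the other, and no other pair of disjoint $q$-sets improves on this pair.
\end{lemma}

\begin{proof}
Let the cycle have agents $i,j$ and goods $g,g'$. By (G1), these goods are the only common $\Gamma$-neighbours of $i$ and $j$.

Suppose that one of the agents, say $i$, does not have both $g$ and $g'$ among her $q$ favourite goods. Give her those $q$ goods, and give $j$ her $q$ favourites among the rest. Agent $i$ holds at most one $\Gamma$-neighbour of $j$. So $j$ receives only $\Gamma_0$-neighbours and covets at most one good held by $i$, while $i$ covets nothing. Any improvement must keep the bundle of $i$, and then that of $j$.

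Otherwise, consider the two assignments in which one agent takes her $q$ favourite goods other than $g$, and the other takes her $q$ favourite goods other than $g'$. In each, the bundles consist of $\Gamma_0$-neighbours, are disjoint, and contain exactly one of $g,g'$ apiece. So each agent covets at most one good held by the other. Choose the assignment with the larger total value.

A $q$-set avoiding both $g$ and $g'$ is strictly worse for either agent. So in any improvement, one bundle avoids $g$ and the other avoids $g'$. Its total value is then at most that of the chosen assignment. Hence both agents keep their values, and so their bundles.
\end{proof}

Next we show that the agents we serve by hand do not interfere with one another, or with the rest of the graph. A \emph{centre} is a marked agent or a $4$-cycle of $\Gamma$. The \emph{cluster} of a $4$-cycle consists of the cycle and the goods given to its agents in Lemma~\ref{lem:pairs}, joined to their owners. A cluster of a marked agent is any connected subgraph of $\Gamma$ that contains her and in which every vertex is within distance three of her.

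\begin{lemma}\label{lem:clusters}
Take one cluster for each of some distinct centres. These clusters are vertex-disjoint. Let $Z$ consist of all their vertices, except possibly some goods on the central $4$-cycles. Then every vertex outside $Z$ has at most two $\Gamma$-neighbours in $Z$.
\end{lemma}

\begin{proof}
If two clusters were within distance two of each other, then their centres and a shortest path between them would form a connected subgraph with at most $20$ vertices and complexity at least $2$. This contradicts (G1). Similarly, no vertex outside a cluster has two neighbours in it, as this would close a further short cycle attached to the centre. So a vertex in no cluster has at most one neighbour in $Z$. A good on a central $4$-cycle has just the two agents of that cycle as neighbours in $Z$.
\end{proof}

\begin{lemma}\label{lem:complete}
Delete a set $Z$ as in Lemma~\ref{lem:clusters}, and suppose that $n'$ agents and $m'\geq qn'$ goods remain. Then any set of remaining agents can be given disjoint $q$-sets of remaining goods so that every loss is at most $\delta$, and no other assignment of disjoint $q$-sets of remaining goods to these agents improves on this one.
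\end{lemma}

\begin{proof}
It is enough to give every remaining agent $q$ of her $\Gamma_0$-neighbours. We can then restrict to the given agents and pass to improvements for as long as possible.

If this cannot be done, then by Hall's theorem some set $S$ of remaining agents has fewer than $q|S|$ remaining $\Gamma_0$-neighbours. If $|S|\leq n/20$, then (G2) and Lemma~\ref{lem:clusters} provide at least $3q|S|-2|S|\geq q|S|$ of them. So $|S|>n/20$. Let $T$ be the set of remaining goods with no $\Gamma_0$-neighbour in $S$. Then $|T|>m'-q|S|\geq n'-|S|$, and $|T|\leq n/20$ by (G3). Hence $T$ has at least $3|T|-2|T|>n'-|S|$ remaining $\Gamma_0$-neighbours. These all lie outside $S$, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:gmms}: assembling the allocation}\label{app:assemble}

Call an assignment of disjoint $q$-sets of goods to a set $S$ of agents \emph{tidy} if every agent of $S$ is content, none covets two goods in one of these sets, and no other assignment of disjoint $q$-sets to $S$ improves on it. This property depends only on the values of the agents in $S$. In a tidy assignment nobody covets an unassigned good, since exchanging her worst good for it would be an improvement.

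\begin{lemma}\label{lem:tidy}
Under~\eqref{eq:range2}, any fixed set $S$ of agents has a tidy assignment with probability at least $1-n^{-1+o(1)}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:graph} with no marked agents. Use Lemma~\ref{lem:pairs} on each $4$-cycle with both agents in $S$. The resulting bundles are disjoint by Lemma~\ref{lem:clusters}. Delete these agents and bundles, and serve the rest of $S$ by Lemma~\ref{lem:complete}.

All losses are at most $\delta<1$. So an agent who covets two goods in one bundle lies on a $4$-cycle of $\Gamma$ with its owner, and Lemma~\ref{lem:pairs} rules this out. Any improvement keeps the bundles on each $4$-cycle by Lemma~\ref{lem:pairs}, and then keeps the others by Lemma~\ref{lem:complete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gmms}]
We may assume~\eqref{eq:range}, which implies~\eqref{eq:range2}. We will construct the allocation with failure probability at most $n^{-1/3+o(1)}=O(m^{-1/4})$.

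\emph{Many heavy agents.} Suppose that $h>n^{1/3}$. Fix a set $S$ of $n-h$ agents. By Lemma~\ref{lem:tidy}, with probability $1-n^{-1+o(1)}$ we can choose a tidy assignment for $S$, and we do so using their values alone. This leaves $(q+1)h$ goods, for which the other $h$ agents have independent values with distribution $\cD$. As $q+1\leq\log^3h$, Lemma~\ref{lem:tidy} applies to this sub-instance with $q+1$ in place of $q$. With probability $1-h^{-1+o(1)}$, it gives these agents a tidy assignment of $(q+1)$-sets.

The resulting allocation is balanced and satisfies the hypotheses of Lemma~\ref{lem:criterion}, so it is GMMS. By Lemma~\ref{lem:lock}(a), any improvement preserves bundle sizes. By tidiness it therefore keeps the bundles of $S$, and then those of the other agents. So the allocation is Pareto optimal.

\emph{Few heavy agents.} Suppose that $h\leq n^{1/3}$. Mark a fixed set of $h$ agents, who will be heavy. By Lemma~\ref{lem:graph}, (G1)--(G3) fail with probability at most $n^{-1/3+o(1)}$.

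Call a good \emph{free} if it is not among the $q$ favourites of any unmarked agent. If $h\geq1$, each good is free with probability $(1-q/m)^{n-h}\geq(1-1/n)^{n-1}\geq1/e$. Changing one agent's values changes the number of free goods by at most $q\leq m/n$. By the bounded differences inequality, at least $m/4$ goods are therefore free with probability $1-e^{-\Omega(n)}$. The set of free goods is independent of the marked agents' values. So by the Chernoff bound, with probability $1-e^{-\Omega(\log^2n)}$ every marked agent has at least $q+1$ free $\Gamma_0$-neighbours.

Assume that all these events hold, and allocate as follows.
\begin{enumerate}[label=(\arabic*)]
\item Give each marked agent $q+1$ free $\Gamma_0$-neighbours. Let $R$ be the set of these goods.
\item Call an unmarked agent with a $\Gamma$-neighbour in $R$ a \emph{rival}. Give each rival her $q$ favourite goods.
\item Serve the agents on each $4$-cycle of $\Gamma$ by Lemma~\ref{lem:pairs}.
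\item Serve all other agents by Lemma~\ref{lem:complete}.
\end{enumerate}
We check that this is well defined. A marked agent, her goods, the rivals adjacent to them and those rivals' goods form a cluster. By Lemma~\ref{lem:clusters}, these clusters and the clusters of the $4$-cycles are vertex-disjoint. Rivals take no good of $R$, because those goods are free. Two rivals in one cluster take no common good, as this would close a short cycle next to a marked agent, contrary to (G1). So steps (1)--(3) serve distinct agents with disjoint bundles. They leave exactly $q$ goods for each remaining agent, as step (4) requires.

The allocation is balanced and all losses are at most $\delta$. A good of $R$ has no $\Gamma$-neighbours other than its owner and some rivals, since by (G1) it cannot have two marked neighbours. Rivals covet nothing, so nobody covets a good of $R$. As in Lemma~\ref{lem:tidy}, no light agent covets two goods in one light bundle. Hence the allocation is GMMS by Lemma~\ref{lem:criterion}.

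Finally, consider any improvement. By Lemma~\ref{lem:lock}(a), it preserves bundle sizes and keeps all losses at most $\delta$, so it assigns goods only along edges of $\Gamma$. The rivals must keep their favourite goods, so each good of $R$ must stay with its owner. The agents on $4$-cycles keep their bundles by Lemma~\ref{lem:pairs}, and the others then keep theirs by Lemma~\ref{lem:complete}. So the allocation is Pareto optimal.
\end{proof}

\end{document}
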